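\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Lkk}{\mathcal{L}_{\kappa\kappa}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Add}{Add}

\title{Paradoxical sets of reals and countable choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no paradoxical set of reals implies countable choice. More precisely, relative to a weakly compact cardinal, ZF together with all $\Sigma^2_1$ theorems of ZFC is consistent with an infinite Dedekind-finite set of reals. It is also consistent with countable choice and no well-ordering of the reals. Large cardinals are necessary: either theory yields a transitive model of ZFC with Mahlo cardinals. For sets built by the usual greedy recursion, a well-ordering can be avoided under dependent choice and without large cardinals. This gives a general answer to a question of Fatalini.
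\end{abstract}

\maketitle

\section{Introduction}

This note addresses the question behind the work of Fatalini and Schindler \cite{FS} and of Schilhan \cite{Schilhan25} on transcendence degrees in product extensions. It is formulated in \cite[Question~2]{Fatalini}: can a weak form of the axiom of choice be recovered from the existence of a paradoxical set of reals? The principles considered there are countable choice ($\mathrm{AC}_\omega$), dependent choice (DC) and the existence of a well-ordering of $\R$. We treat all paradoxical sets at once. The reader is expected to know forcing and the definition of a weakly compact cardinal.

A sentence is $\Sigma^2_1$ if it says that there is $X \subseteq \R$ with $(\R,X) \models \varphi$, where $(\R,X)$ is the structure of second order arithmetic with a predicate for $X$. The existence of each of the following is a $\Sigma^2_1$ theorem of ZFC: a Hamel basis, a transcendence basis of $\R$, a Vitali set, a Bernstein set, a nonprincipal ultrafilter on $\omega$, a mad family, a discontinuous automorphism of $\mathbb{C}$, a planar set meeting every line in exactly two points, a partition of $\R^3$ into unit circles \cite{CC}, and a Steinhaus set \cite{JM}.

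Our main theorem is the following.

\begin{thm}\label{thm:main}
Suppose that ZFC is consistent with a weakly compact cardinal. Then ZF together with all $\Sigma^2_1$ theorems of ZFC is consistent with each of the following.
\begin{enumerate}[label=(\alph*)]
\item There is an infinite Dedekind-finite set of reals.
\item $\mathrm{AC}_\omega$ holds and $\R$ cannot be well-ordered.
\end{enumerate}
\end{thm}

Countable choice for sets of reals fails under (a). The bound on the complexity is optimal, since this principle is $\Pi^2_2$ and the well-orderability of $\R$ is $\Sigma^2_2$.

Earlier results concern particular sets. Pincus and Prikry \cite{PP} asked whether a Hamel basis yields a well-ordering of $\R$, and it was shown in \cite{BSWY} that Cohen's first model has a Hamel basis. Kanovei and Schindler \cite{KS} obtained a projective one in a model without countable choice. Two-point sets were treated by Miller \cite{Miller} and by Beriashvili and Schindler \cite{BS}, and partitions into unit circles by Fatalini \cite{Fatalini}. Larson and Zapletal \cite{LZ} have many results of this kind under DC. The closest general theorem is due to Schilhan \cite{Schilhan22}: it is consistent that $\R$ cannot be well-ordered while all projective hypergraphs have maximal independent sets, either with DC or without countable choice for reals. As noted in \cite{Fatalini}, this does not cover two-point sets or partitions into circles. For Steinhaus sets we know of no earlier result.

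The usual difficulty is to amalgamate partial solutions that live in mutually generic extensions. For unit circles in Cohen's model, this is where the transcendence degree theorem of \cite{FS}, later extended to arbitrary products in \cite{Schilhan25}, is used. We amalgamate by infinitary compactness, which needs no information about the set in question. It also needs little information about the forcing, and Theorem~\ref{thm:main} is the case $\PP = \Add(\omega,\kappa)$ of the next result.

\begin{thm}\label{thm:ccc}
Let $\kappa$ be weakly compact and let $\PP$ be a ccc forcing which forces $\cc \geq \kappa$. Then there are transitive models $M_0$ and $M_1$ of ZF, each between $V$ and a generic extension of $V$, which have the same cardinals as $V$ and satisfy every $\Sigma^2_1$ sentence forced by $\PP$. Moreover, $M_0$ satisfies (a) and $M_1$ satisfies (b).
\end{thm}

Neither the large cardinal nor the failure of DC is an artefact of the proof.

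\begin{thm}\label{thm:lower}
There is a $\Sigma^2_1$ theorem $\Phi$ of ZFC such that $\mathrm{ZF} + \Phi$ proves the following. If $\R$ cannot be well-ordered, then DC fails for a relation on the reals, and there is an ordinal $\delta$ with
\[ L_\delta \models \mathrm{ZFC} + \text{``for every $\alpha$ there is an $\alpha$-Mahlo cardinal''}. \]
\end{thm}

Thus a statement about all paradoxical sets is impossible under DC. What remains true is a statement about those which come from the textbook recursion. A \emph{problem} is a pair of lightface projective sets $\mathcal{E} \subseteq [\R]^{<\omega}$ and $\mathcal{B} \subseteq \R \times [\R]^{<\omega}$. A set $X \subseteq \R$ is \emph{independent} if none of its subsets is in $\mathcal{E}$. It is a \emph{solution} if in addition for every real $x$ there is a finite $y \subseteq X$ with $(x,y) \in \mathcal{B}$. The problem is \emph{greedy} if ZFC proves that $\emptyset$ is independent and that every independent set of size less than $\cc$ is contained in a solution. Two-point sets, partitions into unit circles and maximal independent sets are the solutions of greedy problems.

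\begin{thm}\label{thm:dc}
If ZF is consistent, then for every greedy problem so is $\mathrm{ZF}+\mathrm{DC}+{}$``the problem has a solution and $\R$ cannot be well-ordered''.
\end{thm}

In contrast to the framework of \cite[Section~3]{Fatalini}, there is no amalgamation hypothesis to check.

Several of the ideas are borrowed. The amalgamation in Proposition~\ref{prop:amalg} is a forcing version of the coheir construction from model theory \cite{LP}. The analysis of the models follows the homogeneity argument of Solovay \cite{Solovay}. Obtaining Mahlo cardinals from a cut is familiar from the study of nonstandard models, see \cite{Enayat}. Countable choice without DC goes back to Jensen, see \cite{FGK}. The proof of Theorem~\ref{thm:dc} is close in spirit to \cite{Schilhan22}.

Section~2 collects some standard facts. Section~3 contains the amalgamation argument, and Section~4 derives Theorem~\ref{thm:ccc} from it. Theorems~\ref{thm:lower} and~\ref{thm:dc} are proved in Sections~5 and~6.

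\section{Preliminaries}

We identify reals with subsets of $\omega$, and we code tuples and $\omega$-sequences of reals by single reals.

Suppose that $R$ is a set of reals in a generic extension of $V$, closed under pairing, and that $X, A \subseteq R$ lie in the same extension. We write $V(R,X,A)$ for the least transitive model of ZF which includes $V$ and contains these three sets, see \cite{Grigorieff}. It is the union of the models $L(V_\alpha \cup R \cup \{R,X,A\})$, with $V_\alpha$ computed in $V$. In particular it depends only on $V$, $R$, $X$ and $A$. We use two standard facts about it.
\begin{enumerate}[label=(M\arabic*)]
\item Each of its elements is definable in it from a predicate for $V$, the sets $R$, $X$, $A$, an element of $V$ and an element of $R$.
\item It satisfies that every nonempty set is a surjective image of $\lambda \times R$ for some ordinal $\lambda$.
\end{enumerate}

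The logic $\Lkk$ allows conjunctions of fewer than $\kappa$ formulas and quantification over fewer than $\kappa$ variables at a time. An inaccessible $\kappa$ is \emph{weakly compact} if a set of at most $\kappa$ sentences of $\Lkk$ has a model whenever each subset of size less than $\kappa$ has one, see \cite[Section~4]{Kanamori}. As $\kappa^{<\kappa} = \kappa$, a language of size at most $\kappa$ has only $\kappa$ formulas. For the same reason, any $\kappa$ elements of a structure in such a language lie in an $\Lkk$-elementary substructure of size $\kappa$.

Let $j \colon \PP \to \PP'$ be a complete embedding. A condition $r \in \PP$ is a \emph{reduction} of $p \in \PP'$ if $j(r')$ is compatible with $p$ for all $r' \leq r$.

\begin{lemma}\label{lem:reduction}
\leavevmode
\begin{enumerate}
\item If $G'$ is $\PP'$-generic and $p \in G'$, then $j^{-1}[G']$ contains a reduction of $p$.
\item If $p \leq j(r)$, then $p$ has a reduction below $r$.
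\item If $\PP$ is ccc and $D \subseteq \PP$, then there is a countable $E \subseteq D$ such that every condition compatible with a member of $D$ is compatible with a member of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions which either are reductions of $p$ or have an image incompatible with $p$ are dense in $\PP$. This gives (1), and (2) follows by forcing below $p$. For (3), take a maximal antichain in the downward closure of $D$, and pick a member of $D$ above each of its elements.
\end{proof}

\section{Amalgamating frames}

Throughout this section and the next, $\kappa$ and $\PP$ are as in Theorem~\ref{thm:ccc}. For each of the countably many $\Sigma^2_1$ sentences forced by $\PP$, choose a name for a witness, and code these names into a single name $\dot X$ for a set of reals. It is then enough to find models with a set $X$ such that $(\R,X)$ satisfies every sentence which $\PP$ forces to hold in $(\R,\dot X)$. Fix also a name $\dot e$ for an injection from $\kappa$ into $\R$, and a sufficiently large regular cardinal $\theta$.

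\begin{definition}
A \emph{frame} is a structure $H = (H,\in,\PP_H,\dot X_H,\dot e_H,\kappa_H)$, with $H$ transitive and of size $\kappa$, which satisfies the same $\Lkk$-sentences as
\[ (\mathcal{H}(\theta),\in,\PP,\dot X,\dot e,\kappa). \]
An \emph{embedding} is an $\Lkk$-elementary map between frames. Frames and embeddings are always elements of $V$.
\end{definition}

Well-foundedness is expressible in $\Lkk$. So in any model of this theory, any $\kappa$ elements lie in an $\Lkk$-elementary substructure which is isomorphic to a frame.

\begin{lemma}\label{lem:frames}
Let $j \colon H \to K$ be an embedding.
\begin{enumerate}
\item $H$ is closed under sequences of length less than $\kappa$, we have $\kappa_H \geq \kappa$, and $j$ fixes the ordinals below $\kappa$.
\item $\PP_H$ is ccc in $V$, and $j$ embeds it completely into $\PP_K$.
\item If $G$ is $\PP_H$-generic over $V$, then $H[G]$ contains all reals of $V[G]$, and $(\R^{V[G]},\dot X_H^G)$ satisfies every sentence which $\PP$ forces to hold in $(\R,\dot X)$.
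\item If $G'$ is $\PP_K$-generic over $V$ and $G = j^{-1}[G']$, then
\[ (\R^{V[G]},\dot X_H^G) \prec (\R^{V[G']},\dot X_K^{G'}). \]
Moreover, for $\beta < \kappa_K$, the real $\dot e_K^{G'}(\beta)$ is in $V[G]$ if and only if $\beta \in \ran(j)$, and $\dot e_K^{G'}(j(\alpha)) = \dot e_H^G(\alpha)$ for $\alpha<\kappa_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each ordinal $\alpha < \kappa$ is defined by a formula of $\Lkk$. Closure under $\alpha$-sequences and the ccc are expressed by sentences of $\Lkk$, and a formula of $\Lkk$ says that countably many given conditions form a maximal antichain. This proves (1) and (2).

A nice name for a real is a countable set of pairs, so it belongs to $H$. Now (3) follows from the forcing theorem over $H$.

For (4), the map $\tau^G \mapsto j(\tau)^{G'}$ is an elementary embedding of $H[G]$ into $K[G']$. It fixes the natural numbers and hence every real. This gives the first and last assertions. If $x = \dot e_K^{G'}(\beta)$ is in $V[G]$, then by elementarity $x = \dot e_H^G(\alpha)$ for some $\alpha$, and $\beta = j(\alpha)$ by injectivity.
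\end{proof}

\begin{lemma}\label{lem:new}
For every frame $H$ there are an embedding $j \colon H \to K$ and an ordinal $\beta < \kappa_K$ outside $\ran(j)$.
\end{lemma}

\begin{proof}
Add to the $\Lkk$-diagram of $H$ a new constant, and sentences saying that it lies in $\kappa_H$ and differs from each element of $H$. As $\kappa_H \geq \kappa$, any fewer than $\kappa$ of these sentences can be satisfied in $H$. Now use weak compactness.
\end{proof}

The next proposition is the core of the paper.

\begin{prop}\label{prop:amalg}
Let $j \colon H \to H'$ be an embedding. For $a$ in a countable set $J$, let $j_a \colon H \to H_a$ be an embedding, let $p_a \in \PP_{H_a}$, and let $r_a \in \PP_H$ be a reduction of $p_a$. Then there is a frame $K$ with embeddings $k \colon H' \to K$ and $k_{a,n} \colon H_a \to K$, for $a \in J$ and $n \in \omega$, such that
\begin{enumerate}
\item $k_{a,n} \circ j_a = k \circ j$,
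\item $\ran(k_{a,n}) \cap \ran(k) = \ran(k \circ j)$,
\item for each $a$, the set $\{k_{a,n}(p_a) : n \in \omega\}$ is predense below $k(j(r_a))$.
\end{enumerate}
\end{prop}

\begin{proof}
Take constants $d_y$ for $y \in H'$, and $c^{a,n}_x$ for $a \in J$, $n \in \omega$ and $x \in H_a$. Let $T$ consist of the following sentences.
\begin{enumerate}[label=(\roman*)]
\item The $\Lkk$-diagram of $H'$ in the constants $d_y$, and for each $a$ and $n$ the $\Lkk$-diagram of $H_a$ in the constants $c^{a,n}_x$.
\item $c^{a,n}_{j_a(h)} = d_{j(h)}$, for $h \in H$.
\item $c^{a,n}_x \neq d_y$, for $x \in H_a$ and $y \in H' \setminus \ran(j)$.
\item For each $a$, ``every condition below $d_{j(r_a)}$ is compatible with $c^{a,n}_{p_a}$ for some $n$''.
\end{enumerate}
A model of $T$ yields the required frame and embeddings. Since $|T| = \kappa$, it suffices to satisfy a given $T_0 \subseteq T$ of size less than $\kappa$. We do this in $H'$, interpreting $d_y$ as $y$.

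Fix $a \in J$. Let $\bar x$ list $p_a$, followed by all other $x \in H_a$ such that some $c^{a,n}_x$ occurs in $T_0$. Consider the sentences of $T_0$ which come from any of the copies of the diagram of $H_a$, and replace each $c^{a,n}_x$ in them by a variable $v_x$. Let $\chi(\bar v)$ be the conjunction of the resulting formulas, of the statement that $v_{p_a}$ is a condition, and of the equations $v_{j_a(h)} = h$ for those $h \in H$ whose image is listed in $\bar x$. This is a formula of $\Lkk$ with parameters from $H$. When the parameters are moved by $j_a$, the tuple $\bar x$ satisfies it in $H_a$.

Let $D \subseteq \PP_H$ be the set of first entries of the tuples which satisfy $\chi$ in $H$. Suppose that $r \leq r_a$. Then $j_a(r)$ is compatible with $p_a$, so $H_a$ has a tuple satisfying $\chi$ whose first entry is compatible with $j_a(r)$. By elementarity, $r$ is compatible with a member of $D$. Hence $D$ is predense below $r_a$. By Lemma~\ref{lem:reduction}(3), there are tuples $\bar x_n$, $n \in \omega$, which satisfy $\chi$ in $H$ and whose first entries are predense below $r_a$.

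Interpret $c^{a,n}_x$ as the image under $j$ of the entry of $\bar x_n$ that corresponds to $x$. The sentences of $T_0$ of types (i) and (ii) hold by the choice of $\chi$ and the elementarity of $j$. Those of type (iii) hold because the $c^{a,n}_x$ are interpreted in $\ran(j)$. Those of type (iv) hold because $j$ preserves the predensity of a countable set.
\end{proof}

\section{The two models}

A \emph{marked frame} is a frame $H$ together with a finite set $m_H \subseteq \kappa_H$. An embedding $j \colon H \to K$ of marked frames is required to satisfy $j^{-1}[m_K] = m_H$. To construct $M_0$ we use all marked frames, and to construct $M_1$ only those with $m_H = \emptyset$. The two cases run in parallel until the last step. From now on, frames and embeddings are marked.

Let $\QQ$ consist of the pairs $(c,p)$, where $c$ is a finite chain $H_0 \to \dots \to H_n$ of embeddings and $p \in \PP_{H_n}$. We let $(c',p') \leq (c,p)$ if $c'$ end-extends $c$ and $p'$ is below the image of $p$ along $c'$.

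A generic filter $\Gamma \subseteq \QQ$ determines an infinite chain $H_0 \to H_1 \to \cdots$, with composite maps $j_{n,l} \colon H_n \to H_l$. Let $G_n$ be the set of $p \in \PP_{H_n}$ such that $(H_0 \to \dots \to H_n, p) \in \Gamma$. Since embeddings preserve maximal antichains, $G_n$ is $\PP_{H_n}$-generic over $V$, and $G_n = j_{n,l}^{-1}[G_l]$. Put
\[ R^* = \bigcup_{n} \R^{V[G_n]}, \qquad X^* = \bigcup_n \dot X_{H_n}^{G_n}, \qquad A = \bigcup_n \dot e_{H_n}^{G_n}[m_{H_n}], \]
and let $M = V(R^*,X^*,A)$.

Below, $\psi$ stands for a statement about $M$, which may use the predicate $V$, parameters from $V$, and $R^*$, $X^*$, $A$. Suppose that $c$ has last frame $H_n$ and that $\tau \in H_n$ is a $\PP_{H_n}$-name for a real, or a finite tuple of such names. We write $(c,p) \Vdash \psi(\tau)$ if $(c,p)$ forces $M \models \psi(\tau^{G_n})$.

\begin{lemma}\label{lem:invariance}
Let $(c,p)$ and $(d,q)$ be conditions with last frames $H$ and $K$. Let $k \colon H \to K$ be any embedding with $q \leq k(p)$. If $(c,p) \Vdash \psi(\tau)$, then $(d,q) \Vdash \psi(k(\tau))$.
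\end{lemma}

\begin{proof}
Suppose not. Extending $(d,q)$ and composing $k$ with the new embeddings, we may assume that $(d,q) \Vdash \neg\psi(k(\tau))$. Let $c'$ be $c$ followed by $k$. Then $(c',q) \Vdash \psi(k(\tau))$.

Pass to an extension in which the dense subsets of $\QQ$ that lie in $V$ can be listed as $D_0,D_1,\dots$. We build two descending sequences in $\QQ$, starting from $(c',q)$ and $(d,q)$. Along the way we build a chain of embeddings $K = K_0 \to K_1 \to \cdots$ and conditions $q_i \in \PP_{K_i}$, with $q_0 = q$.

At step $i$ we work on the first sequence if $i$ is even, and on the second if $i$ is odd. The current condition of that sequence ends with one of $K_0,\dots,K_i$. Append $K_i$ to its chain by the composite embedding, and replace its second coordinate by $q_i$. Then extend it to a member of $D_{\lfloor i/2 \rfloor}$. Let $K_{i+1}$ and $q_{i+1}$ be the last frame and the second coordinate of the result, and let $K_i \to K_{i+1}$ be the composite embedding along its chain.

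The two sequences generate $\QQ$-generic filters over $V$. The frames $K_i$ occur cofinally in both generic chains, with the same embeddings between them. In both cases, the filter on $\PP_{K_i}$ consists of the conditions whose image in some $K_l$ is above $q_l$. So the two generics give the same $R^*$, $X^*$ and $A$, and the same value $x$ to $k(\tau)$. Then the same model $M$ satisfies both $\psi(x)$ and $\neg\psi(x)$, which is absurd.
\end{proof}

Taking $k$ to be the identity, we see that the relation $(c,p) \Vdash \psi(\tau)$ depends only on the last frame $H$ of $c$. We write it as $(H,p) \Vdash \psi(\tau)$.

\begin{lemma}\label{lem:truth}
Let $\tau \in H_n$ be a name for a real. Then $M \models \psi(\tau^{G_n})$ if and only if $(H_n,r) \Vdash \psi(\tau)$ for some $r \in G_n$.
\end{lemma}

\begin{proof}
One direction is immediate. For the other, suppose that $M \models \psi(\tau^{G_n})$. There are $l \geq n$ and $p \in G_l$ with $(H_l,p) \Vdash \psi(j_{n,l}(\tau))$. By Lemma~\ref{lem:reduction}(1), $p$ has a reduction $r \in G_n$. We claim that $(H_n,r) \Vdash \psi(\tau)$.

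Otherwise there are an embedding $j \colon H_n \to H'$ and $p' \leq j(r)$ such that $(H',p') \Vdash \neg\psi(j(\tau))$. Apply Proposition~\ref{prop:amalg} to $j$ and the single embedding $j_{n,l}$, with the conditions $p$ and $r$, ignoring the marks for the moment. By clause (3), we obtain $k \colon H' \to K$ and $k' \colon H_l \to K$, satisfying clauses (1) and (2), such that $k(p')$ and $k'(p)$ have a common extension $q$.

Put $m_K = k[m_{H'}] \cup k'[m_{H_l}]$. If $k(y) = k'(x)$, then $y = j(h)$ and $x = j_{n,l}(h)$ for some $h \in H_n$, so $y$ is marked exactly when $x$ is. Thus $k$ and $k'$ are embeddings of marked frames. By Lemma~\ref{lem:invariance}, $(K,q)$ forces both $\psi$ and $\neg\psi$ of the name $k(j(\tau)) = k'(j_{n,l}(\tau))$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:ordinals}
Every set of ordinals in $M$ belongs to some $V[G_n]$. In particular, $\R^M = R^*$ and $M$ has the same cardinals as $V$.
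\end{prop}

\begin{proof}
By (M1), such a set has the form $\{\xi < \lambda : M \models \psi(\xi,\tau^{G_n})\}$ for some $n$ and some $\tau \in H_n$. By Lemma~\ref{lem:truth} it equals
\[ \{\xi < \lambda : \exists r \in G_n \ (H_n,r) \Vdash \psi(\xi,\tau)\}, \]
which is in $V[G_n]$. The statement about cardinals follows because each $\PP_{H_n}$ is ccc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ccc}]
By Proposition~\ref{prop:ordinals} and Lemma~\ref{lem:frames}(4), the structure $(\R^M,X^*)$ is the union of the elementary chain of the structures $(\R^{V[G_n]},\dot X_{H_n}^{G_n})$. By Lemma~\ref{lem:frames}(3), $M$ satisfies every $\Sigma^2_1$ sentence forced by $\PP$.

By Lemma~\ref{lem:new} and genericity, for each $n$ there are $l>n$ and $\beta < \kappa_{H_l}$ outside $\ran(j_{n,l})$. Lemma~\ref{lem:frames}(4) then gives $R^* \not\subseteq V[G_n]$. A well-ordering of $\R^M$ in $M$ would let us code all of $R^*$ by one set of ordinals, so Proposition~\ref{prop:ordinals} shows that there is none.

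\emph{The model $M_0$.} Here we may mark the ordinal $\beta$ of Lemma~\ref{lem:new}, so $A$ is infinite by genericity. By Lemma~\ref{lem:frames}(4) and the condition on marks, $A \cap V[G_n]$ is the finite set $\dot e_{H_n}^{G_n}[m_{H_n}]$. An $\omega$-sequence in $M$ of elements of $A$ is coded by a real. So it lies in some $V[G_n]$ and has finite range. Hence $A$ is Dedekind-finite in $M$.

\emph{The model $M_1$.} Here there are no marks, and we verify $\mathrm{AC}_\omega$. Let $\langle Y_i : i \in \omega\rangle \in M$ be a sequence of nonempty sets. By (M2) there is a surjection $F \colon \lambda \times R^* \to \bigcup_i Y_i$ in $M$. Let $\xi_i$ be least such that $F(\xi_i,y) \in Y_i$ for some $y$. Replacing $Y_i$ by the set of these $y$, we may assume that $Y_i \subseteq R^*$.

Say that $y \in Y_i$ is defined by $\psi(i,y,\tau^{G_n})$, and write $H = H_n$. By Lemma~\ref{lem:truth} there is $r \in G_n$ with
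\[ (H,r) \Vdash \forall i \in \omega \ \exists y \in R^* \ \psi(i,y,\tau). \]

Work in $V$. Call $r' \leq r$ \emph{good for $i$} if there are an embedding $j \colon H \to H'$, a condition $p \in \PP_{H'}$ and a name $\sigma \in H'$ for a real, such that $r'$ is a reduction of $p$ and $(H',p) \Vdash \psi(i,\sigma,j(\tau))$. By Lemma~\ref{lem:reduction}(2), the conditions good for $i$ are dense below $r$. For each $i$, choose a maximal antichain below $r$ consisting of such conditions. These antichains are countable. So we can index all their members, with witnesses, by a countable set $J$. For $a \in J$ we write the data as $i_a$, $r_a$, $j_a \colon H \to H_a$, $p_a$ and $\sigma_a$.

Proposition~\ref{prop:amalg} applies to these data and to any embedding of $H$. By genericity, there is therefore $l \geq n$ for which $V$ contains embeddings $k_{a,s} \colon H_a \to H_l$, for $a \in J$ and $s \in \omega$, such that $k_{a,s} \circ j_a = j_{n,l}$ and each set $\{k_{a,s}(p_a) : s \in \omega\}$ is predense below $j_{n,l}(r_a)$.

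For every $i$, the filter $G_n$ contains some $r_a$ with $i_a = i$. Hence there is a pair $(a,s)$ with $i_a = i$ and $k_{a,s}(p_a) \in G_l$. Take the first such pair in a fixed enumeration of $J \times \omega$, and let $y_i = k_{a,s}(\sigma_a)^{G_l}$. Lemma~\ref{lem:invariance} gives $y_i \in Y_i$. The sequence $\langle y_i : i \in \omega\rangle$ is coded by a real of $V[G_l]$, so it belongs to $M$.
\end{proof}

\section{The need for large cardinals}

Let $\mathrm{ZFC}^-$ be ZFC without the power set axiom, formulated with collection. Let $\Phi$ say that there is a structure $\mathcal{N} = (N,E,<)$ with $N \subseteq \R$, together with its satisfaction relation, such that the following hold.
\begin{enumerate}[label=(N\arabic*)]
\item $\mathcal{N}$ satisfies $\mathrm{ZFC}^-$, with $<$ allowed in the schemes, as well as ``$<$ well-orders the universe'' and ``the reals form a set''.
\item The natural numbers of $\mathcal{N}$ are standard.
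\item Every $\omega$-sequence of elements of $N$ is represented by a function in $\mathcal{N}$.
\end{enumerate}
This is a $\Sigma^2_1$ sentence. It is provable in ZFC: take an elementary submodel of $(\mathcal{H}(\cc^+),\in,<)$ which has size $\cc$ and is closed under $\omega$-sequences, where $<$ is any well-ordering, and copy it onto a set of reals.

Recall that a cardinal is \emph{weakly $\alpha$-Mahlo} if it is weakly inaccessible and, for each $\beta < \alpha$, the weakly $\beta$-Mahlo cardinals are stationary in it. The $\alpha$-Mahlo cardinals are defined likewise from the inaccessible ones.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Work in ZF. Let $\mathcal{N}$ witness $\Phi$, and assume that $\R$ cannot be well-ordered. By (N2), (N3) and foundation in $\mathcal{N}$, there is no infinite $E$-descending sequence. Consequently,
\begin{equation}\label{eq:wf}
\text{$E$ is well-founded on every well-orderable subset of $N$.}
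\end{equation}

Let $C$ be the set of ordinals of $\mathcal{N}$ whose predecessors form a well-orderable set. It is an initial segment which contains $\omega^{\mathcal{N}}$ and has no largest element. By \eqref{eq:wf} it is well-ordered, say in type $\delta$. If all predecessors of an ordinal $y$ are in $C$, then so is $y$. Thus there is no least ordinal outside $C$.

By (N3) every real is represented in $\mathcal{N}$, so $\R$ injects into the predecessors of $\cc^{\mathcal{N}}$. Hence $\cc^{\mathcal{N}} \notin C$. The ordinals outside $C$ therefore form a nonempty set of reals with no $E$-least element and no infinite descending sequence. So DC fails for a relation on the reals.

For finite $s \subseteq N$, let $N_s$ be the set of elements definable in $\mathcal{N}$ from parameters in $C \cup s$. It is a well-orderable elementary substructure of $\mathcal{N}$, and it contains $\cc^{\mathcal{N}}$. By \eqref{eq:wf}, it has a least ordinal $y_s$ outside $C$. Every ordinal of $N_s$ below $y_s$ is in $C$.

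\emph{Each $y_s$ is weakly inaccessible in $\mathcal{N}$.} It is a limit ordinal above $\omega^{\mathcal{N}}$. Suppose that $\mathcal{N}$ has a cofinal map $f \colon \mu \to y_s$ with $\mu < y_s$. We may take $\mu, f \in N_s$, so that $\mu \in C$. Every value of $f$ is then in $N_s$, and hence in $C$. It follows that all predecessors of $y_s$ are in $C$, a contradiction. So $y_s$ is regular. Suppose next that $y_s = \mu^+$ in $\mathcal{N}$. Again $\mu \in C$. The predecessors of any $z < y_s$ inject into those of $\mu$, so $z \in C$. This is the same contradiction.

\emph{Each $y_s$ is weakly $\alpha$-Mahlo in $\mathcal{N}$, for every $\alpha \in C$.} We use induction on $\alpha$, for all $s$ at once. If the claim fails for $\alpha$ and $s$, then $\mathcal{N}$ has some $\beta < \alpha$ and a club $D \subseteq y_s$ which contains no weakly $\beta$-Mahlo cardinal. We may take $D \in N_s$. For $\xi \in C$, the next element of $D$ above $\xi$ lies in $N_s$, and hence in $C$. So $D$ is cofinal in $C$.

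Choose $z < y_s$ outside $C$, and let $t = s \cup \{z\}$. Then $y_t \leq z < y_s$. The ordinal $\sup(D \cap y_t)$ belongs to $N_t$, is at most $y_t$, and is not in $C$. It therefore equals $y_t$, and so $y_t \in D$. But $y_t$ is weakly $\beta$-Mahlo by the induction hypothesis. This proves the claim.

Finally, by \eqref{eq:wf}, $N_\emptyset$ is isomorphic to a transitive model of $\mathrm{ZFC}^-$, and the isomorphism sends $y_\emptyset$ to $\delta$. In that model $\delta$ is weakly inaccessible, and for each $\alpha<\delta$ there is a weakly $\alpha$-Mahlo cardinal below $\delta$. Hence $L_\delta \models \mathrm{ZFC}$, and by induction on $\alpha$ these cardinals are $\alpha$-Mahlo in $L_\delta$.
\end{proof}

The proof also explains why the continuum is made so large in Theorem~\ref{thm:ccc}. Add to (N1) that there is no weakly inaccessible cardinal less than or equal to $\cc$. The resulting $\Sigma^2_1$ sentence is true in every model of ZFC without such a cardinal, and it implies in ZF that $\R$ can be well-ordered.

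\section{Dependent choice}

Fix a greedy problem $(\mathcal{E},\mathcal{B})$ and work in ZFC. Let $\lambda = \cc^+$ and $\mathbf{C} = \Add(\omega,\lambda)$.

An \emph{entry} is a pair $(\tau,p)$, where $\tau$ is a nice $\mathbf{C}$-name for a real and $p \in \mathbf{C}$. A set $Z$ of entries names the set of reals $Z^G = \{\tau^G : (\tau,p) \in Z,\ p \in G\}$. We write $\supp(Z) \subseteq \lambda$ for the set of coordinates that occur in $Z$. It is countable when $Z$ is finite. Call $Z$ \emph{good} if $\mathbf{C}$ forces that $Z^G$ is independent. This holds if and only if every finite subset of $Z$ is good, and it is invariant under permutations of $\lambda$.

Let $\mathbb{S}$ consist of the pairs $(I,Z)$, where $I \subseteq \lambda$, $|I| \leq \cc$, and $Z$ is good with $\supp(Z) \subseteq I$. Note that $|Z| \leq \cc$. We order $\mathbb{S}$ by reverse inclusion in both coordinates. The union of a descending sequence of length less than $\lambda$ is a condition.

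\begin{definition}
A condition $(I,Z)$ is \emph{closed} if, whenever $(I',Z') \leq (I,Z)$, $z \subseteq Z'$ is finite and $t \subseteq I$ is countable, there is a permutation $\pi$ of $\lambda$ which fixes $t$ pointwise and satisfies $\pi(z) \subseteq Z$.
\end{definition}

\begin{lemma}\label{lem:closed}
The closed conditions are dense. If $(I_1,Z_1)$ and $(I_2,Z_2)$ extend a closed condition $(I,Z)$ and $I_1 \cap I_2 = I$, then they are compatible.
\end{lemma}

\begin{proof}
For countable $t \subseteq \lambda$, the pointwise stabiliser of $t$ has at most $\cc$ orbits on finite sets of entries. Starting from any condition, we extend it in $\omega_1$ rounds, taking unions at limits. Each round runs through the at most $\cc$ pairs $(t,O)$, where $t$ is a countable subset of the first coordinate at the start of the round and $O$ is such an orbit. If some extension of the current condition includes a member of $O$, we pass to one. Every countable subset of the final first coordinate is considered in some round, so the final condition is closed.

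For the second assertion, let $z_1 \subseteq Z_1$ and $z_2 \subseteq Z_2$ be finite. We show that $z_1 \cup z_2$ is good. Put $t = I \cap \supp(z_2)$, and choose $\pi$ fixing $t$ pointwise with $\pi(z_1) \subseteq Z$. We have $\supp(z_1) \cap \supp(z_2) \subseteq t$. Moreover, $\pi$ maps $\supp(z_1) \setminus t$ into $I \setminus t$, which is disjoint from $\supp(z_2)$. So some permutation agrees with $\pi$ on $\supp(z_1)$ and fixes $\supp(z_2)$ pointwise. It maps $z_1 \cup z_2$ to the good set $\pi(z_1) \cup z_2 \subseteq Z_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dc}]
Let $\Gamma \times G$ be generic for $\mathbb{S} \times \mathbf{C}$. As $\mathbb{S}$ is $\sigma$-closed, every real of $V[\Gamma \times G]$ has a nice $\mathbf{C}$-name in $V$. Let $R$ be the set of these reals, let $X = \bigcup\{Z^G : (I,Z) \in \Gamma\}$, and let $M = V(R,X,\emptyset)$.

The model $M$ satisfies DC. Indeed, by (M2) it suffices to consider a relation on some $\mu \times R$ in which every element has a successor. In $V[\Gamma\times G]$ choose a path through it, always taking the least possible ordinal coordinate. The sequence of real coordinates is in $M$, and the ordinal coordinates can be recovered from it in $M$.

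The set $X$ is independent because $\Gamma$ is a filter. To see that it is a solution, let $((I,Z),p)$ be a condition and let $\sigma$ be a nice name for a real. The forcing $\mathbf{C}$ forces $|Z^G| < \cc$, and hence that $Z^G$ is contained in a solution. So there are $q \leq p$ and nice names $\tau_1,\dots,\tau_n$ such that $q$ forces that $Z^G \cup \{\tau_1,\dots,\tau_n\}$ is independent and that $(\sigma,\{\tau_1,\dots,\tau_n\}) \in \mathcal{B}$. The set $Z' = Z \cup \{(\tau_i,q) : 1 \leq i \leq n\}$ is good. The condition $((I \cup \supp(Z'),Z'),q)$ forces that $X$ meets the requirement given by $\sigma$.

Suppose finally that $M$ contains an injection $F$ from $R$ into the ordinals. By (M1), $F$ is defined from $R$, $X$, ground model parameters and a real $\sigma^G$. Take a condition $((I,Z),p)$ forcing that this definition gives such an injection, where $(I,Z)$ is closed and $I$ contains all coordinates of $\sigma$ and $p$. Let $\alpha \in \lambda \setminus I$, and let $g_\alpha$ be the $\alpha$th Cohen real. Choose an extension $((I_1,Z_1),p_1)$ forcing $F(g_\alpha) = \xi$ for some $\xi$, such that $I_1$ contains $\alpha$ and the coordinates of $p_1$.

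Let $\pi$ be a permutation of $\lambda$ which fixes $I$ pointwise and satisfies $\pi[I_1] \cap I_1 = I$. It induces an automorphism of $\mathbb{S} \times \mathbf{C}$ which preserves $\sigma$ and the names of $R$ and $X$. So the image of $((I_1,Z_1),p_1)$ forces $F(g_{\pi(\alpha)}) = \xi$. By Lemma~\ref{lem:closed} the two conditions are compatible. As $g_\alpha \neq g_{\pi(\alpha)}$, this contradicts the injectivity of $F$.
\end{proof}

\begin{remark}
We have not determined the exact consistency strength of the theories in Theorem~\ref{thm:main}. By the results above, it lies between the $\alpha$-Mahlo cardinals and a weakly compact cardinal. Our results also bound only how much choice a paradoxical set implies. They do not decide whether two-point sets or partitions of $\R^3$ into unit circles can be Borel, or can be shown to exist in ZF.
\end{remark}

\end{document}
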